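\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tw}{tw}
\newcommand{\CS}{\mathrm{C}}
\newcommand{\CSls}{\mathrm{C}^{\mathrm{ls}}}
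\newcommand{\Der}{\mathrm{D}}
\newcommand{\cons}[1]{#1_{\mathrm{cons}}}
\newcommand{\re}[1]{#1_{\mathrm{r}}}
\newcommand{\rc}[1]{#1_{\mathrm{rc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SC}{S_{\CC}}
\newcommand{\SR}{S_{\RR}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\Vcd}{\textup{\textbf{(Vcd)}}}
\newcommand{\Fin}{\textup{\textbf{(Fin)}}}

\title{Supports for constructible sheaves with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the universal support theory for constructible \'etale sheaves on any quasi-compact quasi-separated scheme, with coefficients in any commutative ring. The answer involves the real spectrum of the scheme. We also treat analytic sheaves, adic sheaves and coefficients in ring spectra. Among schemes of finite virtual cohomological dimension, we characterize those for which the formula holds for all ring spectra.
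\end{abstract}

\section{Introduction}

Let $M$ be a constructible complex of sheaves on a scheme~$X$. For varieties, and for coefficients in a field of characteristic zero, Gallauer's theorem \cite[Theorem~1.1]{Gal22} says that the locus of non-zero stalks of~$M$ is the universal support in the sense of Balmer~\cite{Bal05}. That is, the spectrum of the tensor triangulated category of such complexes is $\cons X$, the set $X$ with its constructible topology. The proof rests on the simplicity of derived Tannakian categories, which fails in positive characteristic.

Here we allow any commutative ring~$\Lambda$ and any quasi-compact quasi-separated (qcqs) scheme. Write $\CS(X;\Lambda)$ for the category of constructible complexes of \'etale sheaves with perfect stalks. Each stalk of $M$ now has a support in $\Spec(\Lambda)$. A second invariant appears as well: an ordering of a residue field equips the stalk with an involution, and Tate cohomology produces a support in $\Spec(\Lambda/2)$. We show that together these are universal.

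\begin{thrm}\label{intro-rings}
For every qcqs scheme $X$ and every commutative ring $\Lambda$ there is a canonical bijection
\[
\Spc(\CS(X;\Lambda))\ \cong\ \bigl(\cons X\times\Spec(\Lambda)\bigr)\ \amalg\ \bigl(\rc X\times\Spec(\Lambda/2)\bigr).
\]
A subset $Z_1\amalg Z_2$ is closed if and only if $Z_1$ and $Z_2$ are closed for the product topologies and the natural map from the second piece to the first sends $Z_2$ into~$Z_1$.

The same formula holds for analytic sheaves of $\Lambda$-modules on a complex variety. It also holds for adic sheaves on a noetherian scheme of finite virtual cohomological dimension, when $\Lambda$ is the ring of integers in a finite extension of~$\QQ_\ell$.
\end{thrm}

In this statement $\rc X$ is the real spectrum of~$X$, the set of points together with an ordering of the residue field, in its constructible topology. So for a field $\Lambda$, the spectrum reduces to $\cons X$ exactly when $\Lambda$ has characteristic different from~$2$ or $X$ has no real points. In all cases the theorem \textbf{classifies} the thick tensor ideals (Corollary~\ref{classification}).

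\medskip
The method applies equally to coefficients in a commutative \textbf{ring spectrum}.

\begin{thrm}\label{intro-spectra}
Let $R$ be an $E_\infty$-ring. For \'etale sheaves on a qcqs scheme $X$ without real points, and for analytic sheaves on a complex variety~$X$, we have
\[
\Spc(\CS(X;R))\cong\cons X\times\Spc(\Perf(R)).
\]
\end{thrm}

For the sphere spectrum $R=\Sph$ this extends the thick subcategory theorem of Hopkins--Smith~\cite{HS98} to constructible sheaves. In the presence of real points, let $\SC$ and $\SR$ be the spectra of $\CS(\Spec(\CC);R)$ and $\CS(\Spec(\RR);R)$. The natural candidate for the spectrum is the pushout
\begin{equation}\label{Sigma}
\Sigma(X;R):=(\cons X\times\SC)\amalg_{\rc X\times\SC}(\rc X\times\SR).
\end{equation}
One would like it to be correct for all $X$ and~$R$. This is false, and in finite virtual cohomological dimension we find the exact obstruction.

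\begin{thrm}\label{intro-iff}
For a qcqs scheme $X$ of finite virtual cohomological dimension, the following are equivalent.
\begin{enumerate}[(i)]
\item The canonical map $\Sigma(X;R)\to\Spc(\CS(X;R))$ is a homeomorphism for every $E_\infty$-ring~$R$.
\item It is a homeomorphism for $R=\Sph$.
\item The real spectrum of every locally closed constructible subscheme of $X$ has finitely many connected components.
\end{enumerate}
\end{thrm}

Condition (iii) refers to the usual topology on the real spectrum. It holds for schemes of finite type over~$\ZZ$, or over a finite, global, local, separably closed or real closed field. It fails for $\Spec(\RR(t))$.

The hypothesis on cohomological dimension cannot be dropped from Theorem~\ref{intro-iff} or from the adic part of Theorem~\ref{intro-rings} (Examples~\ref{ex-pythagoras} and~\ref{ex-adic}). The second example also shows that the $\ell$-adic case of \cite[Theorem~1.1]{Gal22} needs some hypothesis on the base field. For a general ring spectrum the spaces $\SC$ and $\SR$ are inputs to our theorem, and we do not compute them. We make no claims about the $\mathcal D$-modules, Hodge modules and motives also treated in~\cite{Gal22}.

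\medskip
Several \textbf{earlier results} are close to ours. Aoki~\cite{Aok23} proved a product formula as in Theorem~\ref{intro-spectra} for sheaves on a spectral space, where there is no monodromy. For the spectrum of a field and $\FF_p$-coefficients, Theorem~\ref{intro-rings} goes back to Gallauer's computation for \'etale motives~\cite{Gal21}. Orderings of a base field also appear in the spectra of Tate and Artin--Tate motives found by Schemeil--Sparks~\cite{SS26}. For $X=\Spec(\RR)$ and an ordinary ring, Theorem~\ref{intro-rings} is a special case of a theorem of Lau~\cite{Lau23}, which we use.

We keep the reduction to lisse sheaves from~\cite{Gal22}, and replace the Tannakian step by nilpotence theorems. Deducing a classification from nilpotence is the method of~\cite{HS98}; see also~\cite{Bal18}. The link between cohomological dimension and nilpotence is a theme of~\cite{CM21}, and related results for \'etale motivic spectra are in~\cite{MT25}. At real points the essential input is Scheiderer's comparison of real and \'etale cohomology~\cite{Sch94}, which was studied for sheaves of spectra in~\cite{ES21}.

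\medskip
Section~\ref{sec:sheaves} sets up the categories, and Section~\ref{sec:nil} proves the nilpotence theorems. The general form of our main result is Theorem~\ref{main} in Section~\ref{sec:support}. In Section~\ref{sec:examples} we deduce the three theorems above and give the counterexamples. Section~\ref{sec:zariski} extends the reconstruction of the Zariski topology \cite[Theorem~1.2]{Gal22} to our setting.

\section{Constructible sheaves}\label{sec:sheaves}

We treat three kinds of sheaves at once. This section collects the formal properties they share.

\subsection{Definition and basic properties}

\begin{notn}
Schemes are qcqs. A \emph{stratum} of $X$ is a difference of two quasi-compact opens, with its reduced structure, on which $2$ is either invertible or zero. A \emph{stratification} is a partition of $X$ into strata which are the successive differences of a finite chain of quasi-compact opens. Every finite partition into constructible subsets is refined by a stratification.

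We abbreviate `tensor triangulated' to `tt', and a tt-ideal is a thick tensor ideal. In a Balmer spectrum, $\cP$ is a specialization of $\cQ$ if and only if $\cP\subseteq\cQ$.

The real spectrum $\re X$ is the spectral space of pairs $\xi=(x,\le)$, where $x\in X$ and $\le$ is an ordering of $k(x)$; see \cite{BCR98,Sch94}. We call $\xi$ a \emph{real point} and write $k(\xi)$ for the real closure. We write $\rc X$ for $\re X$ with the constructible topology.
\end{notn}

Two finiteness conditions on $X$ will be used. The first is what we mean by finite virtual cohomological dimension.
\begin{itemize}
\item \Vcd\ The Krull dimension of $X$ is finite, and the fields $k(x)(\sqrt{-1})$, $x\in X$, have bounded cohomological dimension.
\item \Fin\ For every stratum $U$, the space $\re U$ has finitely many connected components.
\end{itemize}
Inverting $2$ does not change the real spectrum, so \Fin\ is condition~(iii) of Theorem~\ref{intro-iff}.

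\begin{exa}\label{finite-type}
Schemes of finite type over $\ZZ$ satisfy both conditions. So do schemes of finite type over a field which satisfies \Vcd\ and has finitely many orderings. For \Fin, the real spectra in question are finite unions of real spectra of varieties over real closed fields. These have finitely many components \cite[\S\S\,2.4, 7.5]{BCR98}.
\end{exa}

\begin{defn}\label{settings}
We consider the following symmetric monoidal stable $\infty$-categories $\Der(X)=\Der(X;R)$.
\begin{itemize}
\item \emph{\'Etale setting.} Here $X$ is any scheme, $R$ is an $E_\infty$-ring, and $\Der(X)$ consists of the hypercomplete \'etale sheaves of $R$-modules.
\item \emph{Analytic setting.} Here $X$ is a variety over an algebraically closed subfield of~$\CC$, $R$ is an $E_\infty$-ring, and $\Der(X)$ consists of the hypercomplete sheaves of $R$-modules on~$X(\CC)$.
\item \emph{Adic setting.} Here $X$ is noetherian and satisfies \Vcd, and $R$ is a noetherian ring, complete for an ideal~$I$. The category $\Der(X)$ is the limit of the \'etale categories $\Der(X;R/I^n)$. We write its objects as $M=(M_n)_{n\ge1}$.
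\end{itemize}
Dualizable objects are called \emph{lisse}, and they form a tt-category $\CSls(X)$. An object is \emph{constructible} if it is lisse on the strata of some stratification. Constructible objects form a tt-category $\CS(X)=\CS(X;R)$.
\end{defn}

\begin{rmk}\label{locally-constant}
A sheaf of $R$-modules on $X_{\text{\'et}}$, or on a topological space, is dualizable if and only if it is locally constant with perfect values. Indeed, a stalk $P$ of a dualizable sheaf $M$ is perfect, so its identity extends locally to a map from the constant sheaf $\underline P$ to~$M$. The cone $N$ is dualizable with zero stalk. Hence $\mathrm{id}_N$, a section of $N\otimes N^\vee$, vanishes nearby.

For ordinary and adic rings we thus recover the usual categories of constructible complexes \cite[\S\,6]{BS15}, \cite{HRS23}.
\end{rmk}

For a stratum $j:U\to X$ we have the exact functor $j_!$ of extension by zero. It satisfies $j^*j_!=\mathrm{id}$ and $j_!(L\otimes j^*M)=j_!L\otimes M$. We put $\one_U:=j_!\one$. Given a stratification, every $M$ is an iterated extension of the objects $\one_U\otimes M=j_!(M|_U)$.

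Each geometric point gives a stalk functor $\CS(X)\to\Perf(R)$. These are tt-functors, and they are jointly conservative. In the analytic setting, a geometric point means a point of $X(\CC)$. In the adic setting we use the equivalence $\Perf(R)\simeq\lim_n\Perf(R/I^n)$ \cite[Lemma~4.2]{Bha16}.

\begin{lem}\label{basic}
\begin{enumerate}[(a)]
\item For every finite set $\cM\subseteq\CS(X)$ there is an \emph{adapted} stratification: on each stratum, each $M\in\cM$ is lisse and all its geometric stalks are isomorphic.
\item Every tt-ideal of $\CS(X)$ is radical.
\item Let $\cP$ be a prime of $\CS(X)$. Every stratification has a stratum $j:U\to X$ with $\one_U\notin\cP$. For such a stratum,
\[
\cP_U:=\{L\in\CSls(U)\mid j_!L\in\cP\}
\]
is a prime. If $M|_U$ is lisse, then $M\in\cP$ if and only if $M|_U\in\cP_U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to see that the isomorphism class of the stalk of a lisse object is Zariski locally constant. In the \'etale setting this holds because \'etale maps are open. In the analytic setting, a connected variety has a connected space of complex points. In the adic setting, two geometric points of a connected noetherian scheme are joined by a chain of specializations and generizations. These induce isomorphisms on the stalks of~$M_n$, compatibly in~$n$.

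(b) A lisse $L$ is a retract of $L\otimes L\otimes L^\vee$. So for an adapted stratification, each $\one_U\otimes M$ lies in the tt-ideal generated by $M\otimes M$. Hence so does~$M$.

(c) The unit is an iterated extension of the~$\one_U$, which gives the first claim. The others follow from $j_!(L\otimes L')=j_!L\otimes j_!L'$ and $j_!(M|_U)=\one_U\otimes M$.
\end{proof}

For $x\in X$ we write $M_x\in\Perf(R)$ for the common geometric stalk of $M$ on an adapted stratum containing~$x$. It is well defined up to isomorphism.

\subsection{Real stalks}

\'Etale sheaves on a real closed field are objects with an action of the group $C_2$ of order two. So a real point $\xi$ over $x$ defines a tt-functor
\[
\CS(X)\to\Perf(R)^{BC_2}:=\Fun(BC_2,\Perf(R)),\qquad M\mapsto M_\xi,
\]
and the module underlying $M_\xi$ is~$M_x$. There are no real points in the analytic setting. We put
\[
\SC:=\Spc(\Perf(R)),\qquad \SR:=\Spc(\Perf(R)^{BC_2}).
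\]

\begin{lem}\label{SC}
The forgetful functor identifies $\SC$ with the closed subspace $\supp(R[C_2])$ of~$\SR$.
\end{lem}

\begin{proof}
The map $\SC\to\SR$ lands in this subspace, and the trivial action functor gives it a continuous retraction. Let $\mfq$ be a prime not containing $R[C_2]$. Write $P_0$ for $P$ with its action replaced by the trivial one. Since $R[C_2]\otimes P\cong R[C_2]\otimes P_0$, we have $P\in\mfq$ if and only if $P_0\in\mfq$. So $\mfq$ comes from~$\SC$.
\end{proof}

We write $T:=\SR\setminus\SC$ for the open complement. It is the spectrum of the Verdier quotient by $R[C_2]$. The unit of that quotient has the Tate construction $R^{tC_2}$ as its endomorphism ring \cite[Lemma~4.2]{Kra20}. So $T$ is empty if and only if $R^{tC_2}=0$, as happens when $2$ is invertible in~$R$.

\begin{notn}\label{objects}
Let $U$ be a stratum. Put $U':=U[\sqrt{-1}]$ if $2$ is invertible on~$U$. Put $U':=U$ if $2$ is zero on~$U$, and always in the analytic setting. Let $A_U\in\CSls(U)$ be the direct image of the unit along $U'\to U$. We fix an object $A\in\CS(X)$ restricting to $A_U$ on every stratum: the sum of the extensions by zero from $X[1/2]$ and from its complement.

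In the \'etale and adic settings, the $C_2$-torsor of square roots of $-1$ turns an object $P\in\Perf(R)^{BC_2}$ into a lisse sheaf on $X[1/2]$. This is a tt-functor. We write $\tw(P)$ for this sheaf and for its extension by zero. Then $\tw(P)_\xi\cong P$ for every real point~$\xi$, and $\tw(R[C_2])=A$ over $X[1/2]$. A prime $\cP$ containing $A$ does not contain $\one_{X[1/2]}$, and so determines a point
\[
\mfq(\cP):=\{P\mid\tw(P)\in\cP\}\in T.
\]
Over $X[1/2]$, let $\rho:\one\to\one^\sigma$ be the map to the cone of the trace $A\to\one$. It is invertible modulo any tt-ideal containing~$A$. It is induced by the corresponding map $\Sph\to\Sph^\sigma$ of sheaves of spectra, and $\Sph^\sigma$ is $1$-connective.
\end{notn}

\section{Nilpotence}\label{sec:nil}

We show that a morphism of lisse sheaves which vanishes on enough stalks is $\otimes$-nilpotent. The following observation is used repeatedly. Say that an $\infty$-topos has \emph{dimension at most~$d$} if $\pi_0\Gamma(F)=0$ for every $(d+1)$-connective sheaf of spectra~$F$.

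\begin{lem}\label{connectivity}
In an $\infty$-topos of dimension at most~$d$, let $f\in\pi_0\Gamma(F)$ induce the zero section of the sheaf $\pi_0F$. Then $f^{\otimes(d+1)}=0$.
\end{lem}

\begin{proof}
The group $\pi_0\Gamma(\tau_{\le0}F)$ is the group of sections of $\pi_0F$. So $f$ lifts to $\tau_{\ge1}F$, and $f^{\otimes(d+1)}$ lifts to the $(d+1)$-connective sheaf $(\tau_{\ge1}F)^{\otimes(d+1)}$.
\end{proof}

The tensor products here are taken over~$\Sph$. The conclusion therefore holds after any further pairing, in particular for tensor powers over~$R$.

\begin{exa}\label{dimension}
\begin{enumerate}[(a)]
\item If a stratum $U$ satisfies \Vcd, then the qcqs \'etale $U'$-schemes have bounded cohomological dimension. Consequently, Postnikov towers of hypersheaves on $U$ converge, and the hypercomplete \'etale topos of $U'$ has finite dimension \cite[\S\S\,2--3]{CM21}.
\item Sheaves on a spectral space of Krull dimension at most $e$ form a topos of dimension at most~$e$, with convergent Postnikov towers \cite[Theorem~3.12]{CM21}. This applies to quasi-compact opens of $\re U$, with $e=\dim U$.
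\item Sheaves on the complex points of a variety form a topos of finite dimension \cite[Theorem~7.2.3.6]{Lur09}.
\item Towers form a topos of dimension at most~$1$, by the Milnor sequence. So a class in $\pi_0\lim_nF_n$ which vanishes in every $\pi_0F_n$ has tensor square zero.
\end{enumerate}
\end{exa}

\subsection{Geometric points}

The first nilpotence theorem needs no hypotheses beyond those of Definition~\ref{settings}.

\begin{prop}\label{nil-geometric}
Let $U$ be a stratum and let $f$ be a morphism in $\CSls(U)$ whose geometric stalks are all zero. Then $A_U\otimes f^{\otimes n}=0$ for some~$n$.
\end{prop}

\begin{proof}
By the projection formula it suffices to show that a power of $f$ vanishes on~$U'$. By duality we may assume $f:\one\to M$.

In the analytic setting, and in the \'etale setting under \Vcd, Lemma~\ref{connectivity} applies directly. The exponent then depends only on~$U$. In the adic setting we thus get one exponent for all the reductions of $f$ modulo powers of~$I$, and Example~\ref{dimension}(d) concludes.

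It remains to treat the \'etale setting in general. As its stalks are zero, $f$ vanishes on an \'etale cover $V\to U$ of finite presentation. By noetherian approximation \cite[Theorem~C.9]{TT90}, this cover is pulled back from an \'etale cover $V_0\to U_0$, with $U_0$ of finite type over $\ZZ[1/2]$ or~$\FF_2$. Consider the cofibre sequence
\[
\Sph[V_0]\to\Sph\xrightarrow{\,w\,}W
\]
of sheaves of spectra on~$U_0$. The stalks of $w$ are zero and $U_0$ satisfies \Vcd, so a power of $w$ vanishes on~$U_0'$. Since $f|_V=0$, the map $f:\Sph\to M$ factors through the pullback of~$w$. The same power of $f$ therefore vanishes on~$U'$.
\end{proof}

\subsection{Real points}

Let $U$ be a scheme over $\ZZ[1/2]$ satisfying \Vcd. Scheiderer \cite[\S\S\,5--6]{Sch94} constructs a morphism $\nu$ from the topos of sheaves on $\re U$ with a $C_2$-action to the \'etale topos of~$U$. The stalk of $\nu^*F$ at $\xi$ is the pullback of $F$ to~$k(\xi)$. We use the following result.

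\begin{thrm}[Scheiderer]\label{scheiderer}
There is an integer $d$ such that
\[
\mathrm H^n(U_{\text{\'et}},F)\to\mathrm H^n_{C_2}(\re U,\nu^*F)
\]
is bijective for every abelian sheaf $F$ and every $n\ge d$.
\end{thrm}

\begin{proof}
For $2$-primary torsion sheaves, the map sits in the long exact sequence of \cite[Theorem~6.6]{Sch94}. The third term is cohomology in the $b$-topology, which has finite $2$-cohomological dimension because $U'$ does \cite[Corollary~7.18]{Sch94}. If $2$ is invertible on~$F$, the two groups are summands of cohomology groups of $U'$ and of~$\re U$. They vanish in large degrees by Example~\ref{dimension}. The general case follows by the five lemma, after increasing~$d$, since $F\to F[1/2]$ has $2$-primary torsion kernel and cokernel.
\end{proof}

The morphism $\nu$ induces a t-exact symmetric monoidal functor $\nu^*$ on hypersheaves of spectra. Define
\[
\re\Gamma(F):=\Gamma(\re U,\nu^*F)^{hC_2},\qquad \Phi(F):=\operatorname{fib}\bigl(\Gamma(U,F)\to\re\Gamma(F)\bigr).
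\]

\begin{cor}\label{Phi}
If $F$ is $m$-connective, then $\Phi(F)$ is $(m-d)$-connective. For arbitrary~$F$, multiplication by $\rho^{\otimes(d+1)}$ is zero on $\pi_0\Phi(F)$.
\end{cor}

\begin{proof}
For $F$ in the heart, $\Phi(F)$ has homotopy in degrees $[-d,0]$ by Theorem~\ref{scheiderer}. Postnikov towers converge on $U$ and on~$\re U$, so $\Phi(F)=\lim_k\Phi(\tau_{\le k}F)$. If $F$ is $m$-connective, the terms of this tower are $(m-d)$-connective and each homotopy group stabilizes. This gives the first claim.

For arbitrary $F$ we have $\pi_0\Phi(\tau_{\le-1}F)=0$. So every element of $\pi_0\Phi(F)$ comes from $\tau_{\ge0}F$. Its product with $\rho^{\otimes(d+1)}$ then comes from the $(d+1)$-connective sheaf $\tau_{\ge0}F\otimes(\Sph^\sigma)^{\otimes(d+1)}$, and vanishes by the first claim.
\end{proof}

\begin{prop}\label{nil-real}
Assume in addition that $\re U$ has finitely many connected components. Let $f$ be a morphism in $\CSls(U)$, in the \'etale or the adic setting.
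\begin{enumerate}[(a)]
\item If $f_\xi=0$, then $f_{\xi'}$ is $\otimes$-nilpotent for all $\xi'$ in the connected component of~$\xi$.
\item If $f_\xi=0$ for one point $\xi$ in each component, then $\rho\otimes f$ is $\otimes$-nilpotent.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $f:\one\to M$. We treat the \'etale setting, with exponents depending only on~$U$. The adic setting then follows from Example~\ref{dimension}(d).

Let $e=\dim U$, suppose that $f_\xi=0$, and let $W\subseteq\re U$ be the component of~$\xi$. It is open and closed. For a lisse sheaf~$L$, let $G_k(L)$ be the limit of $\nu^*L$ over the skeleton $\RP^k\to BC_2$. This is a sheaf of $R$-modules on~$\re U$, lax monoidal in~$L$, and
\[
\Gamma(W,\nu^*L)^{hC_2}=\lim_k\Gamma(W,G_k(L)).
\]
As $G_k(L)$ is a finite limit, its formation commutes with stalks, and it is dualizable. It is therefore locally constant, by Remark~\ref{locally-constant}.

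The section of $\pi_0G_k(M)$ defined by $f$ vanishes at~$\xi$, hence on the connected space~$W$. By Lemma~\ref{connectivity}, $f^{\otimes(e+1)}$ vanishes in $\pi_0\Gamma(W,G_k(M^{\otimes(e+1)}))$ for every~$k$. By Example~\ref{dimension}(d), $f^{\otimes(2e+2)}$ vanishes in $\pi_0\Gamma(W,\nu^*M^{\otimes(2e+2)})^{hC_2}$. Restricting to $\xi'\in W$ gives~(a).

Under the hypothesis of (b) this holds on every component. So $f^{\otimes(2e+2)}$ lifts to $\pi_0\Phi(M^{\otimes(2e+2)})$, and it is killed by $\rho^{\otimes(d+1)}$ by Corollary~\ref{Phi}.
\end{proof}

\section{Support theory}\label{sec:support}

We define the support and compare the primes it gives. We then prove that it is universal. Throughout, we work in one of the settings of Definition~\ref{settings}.

\subsection{The support of a constructible sheaf}

\begin{defn}
Consider the spectral space
\[
Y:=(\cons X\times\SC)\amalg(\rc X\times\SR).
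\]
Define $\psi:Y\to\Spc(\CS(X))$ by
\[
\psi(x,\mfp):=\{M\mid M_x\in\mfp\},\qquad\psi(\xi,\mfq):=\{M\mid M_\xi\in\mfq\}.
\]
If $\xi$ lies over $x$ and $\mfp\in\SC$, then $\psi(\xi,\mfp)=\psi(x,\mfp)$. So $\psi$ factors through the quotient \eqref{Sigma} of~$Y$, giving a map of sets
\[
\bar\psi:\Sigma(X;R)\to\Spc(\CS(X)).
\]
The \emph{support} of $M\in\CS(X)$ is $\Supp(M):=\{y\in\Sigma(X;R)\mid M\notin\bar\psi(y)\}$.
\end{defn}

As a set, $\Sigma(X;R)$ is the disjoint union of the closed subspace $\Supp(A)=\cons X\times\SC$ and the open subspace $\rc X\times T$.

\begin{exa}\label{EV}
Let $p:V\to U$ be finite \'etale, where $j:U\to X$ is a stratum, and put $E_V:=j_!p_*\one$. For $\xi\in\re U$, the real stalk $(E_V)_\xi$ is the permutation module on the geometric fibre of~$p$. If $\xi$ lifts to~$\re V$, this fibre has a fixed point, so $\one$ is a summand of the stalk. Otherwise the stalk is a sum of copies of $R[C_2]$. Hence, for $\mfq\in T$, the point $(\xi,\mfq)$ lies in $\Supp(E_V)$ exactly when $\xi$ lies in the image of~$\re V$. This image is constructible in~$\re X$, by the Tarski--Seidenberg theorem.
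\end{exa}

\begin{lem}\label{specializations}
The map $\bar\psi$ is injective. Every specialization between points in the image of $\psi$ lifts to a specialization in~$Y$.
\end{lem}

\begin{proof}
Let $y,y'\in(X\times\SC)\amalg(\re X\times T)$ satisfy $\psi(y)\subseteq\psi(y')$. They lie over the same point $x\in X$. Otherwise we could choose a stratum $U$ containing the point under $y'$ but not the point under~$y$, and $\one_U$ would lie in $\psi(y)\setminus\psi(y')$.

Suppose $y=(\xi,\mfq)$ with $\mfq\in T$. Then $A\in\psi(y)\subseteq\psi(y')$, so $y'=(\xi',\mfq')$ with $\mfq'\in T$. If $\xi\ne\xi'$, some $a\in k(x)$ is negative for $\xi$ and positive for~$\xi'$. Extend $a$ to a unit on a stratum $U\ni x$, and let $V=U[\sqrt a]$. Then $E_V\in\psi(y)\setminus\psi(y')$, a contradiction. So $\xi=\xi'$, and the objects $\tw(P)$ show that $\mfq\subseteq\mfq'$.

Suppose $y=(x,\mfp)$. If $y'=(x,\mfp')$, constant sheaves show that $\mfp\subseteq\mfp'$. If $y'=(\xi',\mfq')$, then $\psi(y)=\psi(\xi',\mfp)$, and the objects $\tw(P)$ show that $\mfp\subseteq\mfq'$ in~$\SR$.

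In each case the specialization lifts. If $\psi(y)=\psi(y')$, we can apply this in both directions and get $y=y'$.
\end{proof}

\subsection{Classification}

We can now state the main result and its consequence for tt-ideals.

\begin{thrm}\label{main}
The map $\bar\psi:\Sigma(X;R)\to\Spc(\CS(X;R))$ is a homeomorphism in each of the following cases.
\begin{enumerate}[(a)]
\item The scheme $X$ satisfies \Vcd\ and \Fin.
\item We are in the \'etale setting, and $\pi_nR=0$ for $n\gg0$.
\item We are in the adic setting, and $R$ is a discrete valuation ring with maximal ideal $I$ in which $2\neq0$.
\item The scheme $X$ has no real points, or $R^{tC_2}=0$.
\end{enumerate}
\end{thrm}

\begin{cor}\label{classification}
In these cases $\Supp$ is the universal support datum. It induces a bijection between the tt-ideals of $\CS(X;R)$ and the Thomason subsets of $\Sigma(X;R)$. In particular, $M$ lies in the tt-ideal generated by $N$ if and only if this is true of all their geometric and real stalks.
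\end{cor}

\begin{proof}
All tt-ideals are radical, in $\CS(X;R)$ by Lemma~\ref{basic}(b) and in the stalk categories by rigidity. Now apply \cite[Theorems~3.2 and~4.10]{Bal05}.
\end{proof}

We turn to the proof of Theorem~\ref{main}. Say that $y\in Y$ \emph{matches} a prime $\cP$ on a finite set of objects $\cM$ if $\psi(y)\cap\cM=\cP\cap\cM$.

For a dualizable object~$L$, let $\iota_L$ be the map to $\one$ from the fibre of the coevaluation $\one\to L\otimes L^\vee$. We use two properties of it.
\begin{itemize}
\item We have $\iota_L\otimes L=0$, because the coevaluation splits after tensoring with~$L$.
\item The map $\iota_L$ is invertible modulo any tt-ideal containing~$L$.
\end{itemize}

\begin{lem}\label{geometric-primes}
Let $\cP$ be a prime with $A\notin\cP$. Then $\cP$ is matched on every finite set $\cM$ by a point of $\cons X\times\SC$.
\end{lem}

\begin{proof}
Choose a stratification adapted to~$\cM$, a stratum $U$ with $\one_U\notin\cP$, and a point $x\in U$. Put $\mfp:=\{P\mid\underline P\in\cP\}$.

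Let $L,L'\in\CSls(U)$ have isomorphic stalks at every geometric point, and suppose that $L\in\cP_U$. The map $\iota_L\otimes L'$ has zero stalks. By Proposition~\ref{nil-geometric}, $A_U\otimes(\iota_L\otimes L')^{\otimes n}=0$ for some~$n$. This zero map is invertible modulo~$\cP_U$, so its target $A_U\otimes(L')^{\otimes n}$ lies in~$\cP_U$. As $A_U\notin\cP_U$, we get $L'\in\cP_U$.

For $M\in\cM$, apply this to $M|_U$ and the constant sheaf on~$M_x$, in both orders. We find that $M\in\cP$ if and only if $M_x\in\mfp$.
\end{proof}

\begin{prop}\label{criterion}
The map $\bar\psi$ is a homeomorphism if the following two conditions hold.
\begin{enumerate}[(1)]
\item For every $M$, the function $\xi\mapsto\supp(M_\xi)\cap T$ is locally constant on~$\rc X$.
\item Every prime containing $A$ is matched on every finite set by a point of~$Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By (1) and Lemma~\ref{basic}(a), the supports of $M_x$ and $M_\xi$ are locally constant on the compact spaces $\cons X$ and~$\rc X$. So $\psi^{-1}(\supp(M))$ is closed with quasi-compact complement, and $\psi$ is a spectral map. Its image is therefore closed in the constructible topology. By (2) and Lemma~\ref{geometric-primes}, the image is dense in that topology. Thus $\psi$ is surjective, and $\bar\psi$ is a continuous bijection by Lemma~\ref{specializations}.

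Let $Z\subseteq\Spc(\CS(X))$ have closed preimage in~$Y$. Then $Z=\psi(\psi^{-1}Z)$ is closed in the constructible topology. It is stable under specialization, by Lemma~\ref{specializations}. Hence it is closed. So $\psi$ is a quotient map, and $\bar\psi$ is a homeomorphism.
\end{proof}

In the analytic setting $\re X=\emptyset$ and $A=\one$, so both conditions hold trivially. We exclude that setting for the rest of the section.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We check~(1). Let $M$ be lisse on a stratum~$U$, and let $\xi,\xi'$ lie in the same component of~$\re U$. The map $\iota_{M|_U}\otimes\tw(M_\xi)$ vanishes at~$\xi$. By Proposition~\ref{nil-real}(a), its stalk $\iota_{M_{\xi'}}\otimes M_\xi$ at $\xi'$ is $\otimes$-nilpotent. So every prime containing $M_{\xi'}$ contains~$M_\xi$, and by symmetry the two stalks have the same support. By \Fin, the components of $\re U$ are constructible. This proves~(1).

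We check~(2). Let $A\in\cP$, put $\mfq=\mfq(\cP)$, and let $\cM$ be a finite set. Choose an adapted stratum $U$ with $\one_U\notin\cP$. Since $A_U\in\cP_U$, the prime $2$ is invertible on~$U$. Choose points $\xi_1,\dots,\xi_m$, one in each component of~$\re U$; here $m=0$ is allowed.

Suppose that no $(\xi_k,\mfq)$ matches $\cP$ on~$\cM$. Then for each $k$ there is an $M\in\cM$ such that exactly one of $M|_U$ and $\tw(M_{\xi_k})|_U$ lies in~$\cP_U$. Call that one $L_k$ and the other one~$L_k'$. Their stalks at $\xi_k$ are isomorphic, so
\[
f:=\bigotimes_{k=1}^m(\iota_{L_k}\otimes L_k')
\]
vanishes at every~$\xi_k$. By Proposition~\ref{nil-real}(b), $\rho\otimes f$ is $\otimes$-nilpotent. But $\rho$ and all the $\iota_{L_k}$ are invertible modulo~$\cP_U$. So a power of $\bigotimes_kL_k'$ lies in the prime~$\cP_U$, which is absurd.
\end{proof}

The remaining cases are reduced to case (a) by the next lemma.

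\begin{lem}\label{covering}
Let $V_1,\dots,V_m$ be finite \'etale over strata of~$X$, and suppose that the images of the $\re{(V_k)}$ cover~$\re X$. Then $A,E_{V_1},\dots,E_{V_m}$ generate $\CS(X;R)$ as a tt-ideal.
\end{lem}

\begin{proof}
Write $X=\lim X_\lambda$, with $X_\lambda$ of finite type over $\ZZ$ and affine transition maps. For large~$\lambda$, the strata and the $V_k$ descend to~$X_\lambda$, up to nilpotent thickenings. A real point lifts to $V_k$ if and only if its image in $X_\lambda$ lifts to the model of~$V_k$, since the two geometric fibres are the same $C_2$-set. We have $\rc X=\lim\rc{(X_\lambda)}$. So by compactness the covering hypothesis holds on some~$X_\lambda$.

By Example~\ref{EV}, the supports of the corresponding objects of $\CS(X_\lambda;\Sph)$ cover $\Sigma(X_\lambda;\Sph)$. By Theorem~\ref{main}(a) and Example~\ref{finite-type}, no prime contains all of them. So they generate the unit ideal. Now apply the tt-functor $\CS(X_\lambda;\Sph)\to\CS(X;R)$.
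\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)--(d)]
In case (d), condition (1) is vacuous and no prime contains~$A$. If $\re X=\emptyset$, the latter is Lemma~\ref{covering} with $m=0$. If $R^{tC_2}=0$, it holds because $\mfq(\cP)$ would be a point of $T=\emptyset$.

We treat (b) and (c) together. In case (b) put $K:=\one$. In case (c) put $K:=\cone(\varpi)$ for a uniformizer~$\varpi$; then $K\otimes M$ is the sheaf $M_1$ of $R/\varpi$-modules, regarded as an adic sheaf. No $\mfq\in T$ contains~$K$. Indeed, in case (c), $2$ factors through $R[C_2]$ and so is zero modulo~$\mfq$. Since $2$ is a unit times a power of~$\varpi$, the map $\varpi$ cannot be invertible modulo~$\mfq$. It follows that no prime of $\CS(X)$ contains both $A$ and~$K$.

Let $\cM$ be a finite set and let $\xi\in\re X$. The scheme $\Spec(k(\xi))$ is a cofiltered limit of affine schemes~$V$, each finite \'etale over a stratum adapted to~$\cM$. Over $k(\xi)$, the sheaves $M$ and $\tw(M_\xi)$ are isomorphic. In case (b), the internal Homs between them are lisse with homotopy sheaves bounded above. Their cohomology therefore commutes with the limit \cite[VII, \S\,5]{SGA4}. So the isomorphism, its inverse and the two relations between them spread out to some~$V$. In case (c) the same argument applies to the reductions modulo~$\varpi$. In both cases we obtain a $V$ to which $\xi$ lifts, such that
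\begin{equation}\label{spread}
(K\otimes M)|_V\cong(K\otimes\tw(M_\xi))|_V\qquad\text{for all }M\in\cM.
\end{equation}
For $\xi'$ in the image of~$\re V$, which is a neighbourhood of $\xi$ in~$\rc X$, we get $K\otimes M_{\xi'}\cong K\otimes M_\xi$. This proves~(1).

By compactness there are finitely many such pairs $(\xi_k,V_k)$ for which the images of the $\re{(V_k)}$ cover~$\re X$. Let $\cP$ contain~$A$. By Lemma~\ref{covering}, some $E_{V_k}$ is not in~$\cP$, and then neither is $E_{V_k}\otimes K$. By \eqref{spread} and the projection formula,
\[
E_{V_k}\otimes K\otimes M\cong E_{V_k}\otimes K\otimes\tw(M_{\xi_k})\qquad\text{for all }M\in\cM.
\]
So $M\in\cP$ if and only if $M_{\xi_k}\in\mfq(\cP)$. Thus $(\xi_k,\mfq(\cP))$ matches $\cP$ on~$\cM$, which proves~(2).
\end{proof}

\section{Examples}\label{sec:examples}

We first make Theorem~\ref{main} explicit, and then show that its hypotheses are needed.

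\subsection{Ordinary and adic rings}

\begin{proof}[Proof of Theorem~\ref{intro-rings}]
The \'etale, adic and analytic statements fall under cases (b), (c) and (d) of Theorem~\ref{main}. It remains to describe $\Sigma(X;\Lambda)$.

By Thomason~\cite{Tho97}, $\SC=\Spec(\Lambda)$. Lau's theorem~\cite{Lau23} says that the comparison map from $\SR$ to the homogeneous spectrum of $\mathrm H^*(C_2,\Lambda)$ is a homeomorphism, for every commutative ring~$\Lambda$. This homogeneous spectrum is that of the even part $\Lambda[u]/(2u)$, where $u$ has degree~$2$. The cone of $u$ is built from two copies of $\Lambda[C_2]$, and $u$ vanishes on forgetting the action. So $\SC$ is the vanishing locus of~$u$, and
\[
T=\Spec^{\mathrm h}\bigl((\Lambda/2)[u^{\pm1}]\bigr)=\Spec(\Lambda/2).
\]
A prime ideal of $\Lambda$, viewed as a point of~$T$, specializes to exactly those points of $\SC=\Spec(\Lambda)$ which contain it.

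This gives the bijection. A subset $Z_1\amalg Z_2$ with both parts closed is closed in the constructible topology. So it is closed if and only if it is stable under specialization. By Lemma~\ref{specializations}, that is the stated condition.
\end{proof}

\begin{exa}
For $\mfp\in\Spec(\Lambda/2)$, the point $(\xi,\mfp)$ lies in $\Supp(M)$ exactly when $M_\xi\otimes k(\mfp)$ has non-zero Tate cohomology. Take $X=\mathbb G_{m,\RR}$, with coordinate~$t$, and $\Lambda=\FF_2$. The direct images of the constant sheaf from $X[\sqrt t]$ and from $X[\sqrt{-t}]$ have isomorphic geometric stalks everywhere. Yet neither lies in the tt-ideal generated by the other: their real supports are $\{t>0\}$ and $\{t<0\}$.
\end{exa}

\begin{rmk}
Inverting $\ell$ in the adic case leaves the open subspace $\cons X\times\{(0)\}$. This gives Gallauer's formula for $\ell$-adic sheaves on all noetherian schemes satisfying \Vcd. Cases (a) and (d) of Theorem~\ref{main} also give the formula of Theorem~\ref{intro-rings} for larger adic rings, such as $\ZZ_\ell[[t_1,\dots,t_n]]$.
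\end{rmk}

\subsection{Ring spectra}

Theorem~\ref{intro-spectra} is contained in Theorem~\ref{main}(d). For $R=\Sph$ it says, by~\cite{HS98}, that two constructible sheaves generate the same tt-ideal exactly when their stalks have the same chromatic type at every point and every prime number.

In the remaining arguments we use the following fact \cite[Theorem~2.15]{Bal10}. The cone of a graded endomorphism of $\one$ generates a proper tt-ideal if and only if the endomorphism is not nilpotent.

\begin{proof}[Proof of Theorem~\ref{intro-iff}]
The implication (iii)$\Rightarrow$(i) is Theorem~\ref{main}(a), and (i)$\Rightarrow$(ii) is trivial. Suppose that (iii) fails, and let $R=\Sph$. Then there is a stratum $U$ over $\ZZ[1/2]$ such that $\re U$ has infinitely many components. As $\re U$ is spectral, it contains pairwise disjoint non-empty open and closed subsets $W_1,W_2,\dots$. Let $e_n\in\pi_0\re\Gamma(\one)$ be the corresponding idempotents.

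Let $z:=2-[C_2]\in\pi_0\Sph^{hC_2}$, where $[C_2]$ is the composite $\one\to\Sph[C_2]\to\one$. It vanishes on forgetting the action, so $z^{k+1}$ vanishes on the skeleton~$\RP^k$. It is not nilpotent: its image in $KU^0(BC_2)=\ZZ\oplus\ZZ_2\cdot(1-L)$ is $1-L$, where $L$ is the sign representation, and $(1-L)^n=2^{n-1}(1-L)$. Choose $\mfq\in\SR$ containing $\cone(z)$. Since the underlying map of $z$ is zero, $\mfq$ lies in~$T$. So both $z$ and $\rho$ are invertible modulo~$\mfq$.

We use the sheaves $G_k$ from the proof of Proposition~\ref{nil-real}. The series $\sum_nz^ne_n$ is a finite sum in each $\pi_0\Gamma(\re U,G_k(\one))$. These sums are compatible, so they lift to an element $\phi\in\pi_0\re\Gamma(\one)$. By Example~\ref{dimension}(d), up to an element of square zero we have
\[
\phi_\xi=z^n\quad\text{for }\xi\in W_n,\qquad\phi_\xi=0\quad\text{for }\xi\notin\textstyle\bigcup_nW_n.
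\]
By Corollary~\ref{Phi}, $\pi_{-1}\Phi((\Sph^\sigma)^{\otimes(d+1)})=0$. So $\rho^{\otimes(d+1)}\phi$ lifts to a morphism $g:\one\to(\one^\sigma)^{\otimes(d+1)}$ in $\CSls(U)$. Let $M$ be the extension by zero of $\cone(g)$. For $\xi\in\re U$ we then have $M_\xi\in\mfq$ if and only if $\xi\in\bigcup_nW_n$.

If $\bar\psi$ were a homeomorphism, the complement of $\Supp(M\oplus A)$ would be a quasi-compact open subset of $\rc X\times T$. Its slice at $\mfq$ would then be open and closed in~$\rc X$. But the intersection of this slice with $\re U$ is $\bigcup_nW_n$, which is not compact. So (ii) fails.
\end{proof}

\subsection{Fields of infinite cohomological dimension}

In both of the following examples we find a non-nilpotent graded endomorphism of $\one$ whose geometric and real stalks are zero. Its cone has full support in $\Sigma(X;R)$ but generates a proper tt-ideal. So $\bar\psi$ is not surjective.

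\begin{exa}\label{ex-pythagoras}
Condition \Fin\ alone does not suffice for ring spectra. Let $k$ be a uniquely ordered field of infinite Pythagoras number~\cite{Pre78}, and let $X=\Spec(k)$. Let $R=\FF_2[\beta]$, with $\beta$ in homotopical degree~$2$. Put $c=(-1)\in\mathrm H^1(k,\FF_2)$.

For each $n\ge1$ choose a sum of squares $s_n\in k^\times$ which is not a sum of $2^{h_n}$ squares, where $h_n=2^n(2n+2)$. Then $c^{h_n}\cup(s_n)\ne0$, because a symbol vanishes only if its Pfister form is hyperbolic \cite{EL72,Voe03}.

We have $\Gamma(X,R)=\Gamma(X',R)^{hC_2}$, and high powers of $c$ vanish on any given skeleton of~$BC_2$. So the partial sums of
\[
\sum_{n\ge1}\beta^{n+1}\,c^{2n+1}\cup(s_n)
\]
stabilize on each skeleton, and lift to some $f\in\pi_0\Gamma(X,R)$. Using the truncations of~$R$, we see that $f$ maps to this series in the ring $\prod_m\beta^m\mathrm H^{2m}(k,\FF_2)$.

Since $(s)\cup(s)=c\cup(s)$, the image of $f^{2^n}$ has the non-zero coefficient $c^{h_n-1}\cup(s_n)$. So $f$ is not nilpotent. Its stalk at the real point lies in $\pi_0R^{hC_2}=\FF_2[[\beta c^2]]$. It is zero, because each $s_n$ is a square in the real closure.
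\end{exa}

\begin{exa}\label{ex-adic}
Condition \Vcd\ cannot be removed from the adic setting. Let $k=\bigcup_n\CC((t_1))\cdots((t_n))$, whose absolute Galois group is $G=\prod_{n\ge1}\hat\ZZ$. Let $\chi_n\in\mathrm H^1(G,\ZZ_\ell)$ be the $n$th coordinate. The series
\[
\sum_{n\ge1}\ell^n\,\chi_{2n-1}\cup\chi_{2n}
\]
is finite modulo each power of~$\ell$, so it lifts to a morphism $\omega:\one\to\one[2]$ of adic sheaves on $\Spec(k)$. Its geometric stalk is zero.

The cohomology of the subgroup $\hat\ZZ^{2N}\subseteq G$ is the exterior algebra over $\ZZ_\ell$ on $\chi_1,\dots,\chi_{2N}$. There $\omega^N$ restricts to
\[
N!\,\ell^{N(N+1)/2}\,\chi_1\cup\dots\cup\chi_{2N}.
\]
So $\omega$ is not nilpotent, even after inverting~$\ell$. In particular $\mathrm D^{\mathrm b}_{\mathrm c}(\Spec(k);\QQ_\ell)$ has a non-zero proper tt-ideal. Thus the $\ell$-adic statement of \cite[\S\,3.2]{Gal22} does not hold over every field. Theorem~\ref{main} gives it for fields satisfying \Vcd.
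\end{exa}

\section{Reconstruction of the Zariski topology}\label{sec:zariski}

We recall the smashing spectrum $\Spc^\wedge$ from \cite[\S\,5.1]{Gal22}. The smashing ideals of a tt-category correspond to triangles $E\to\one\to F$ with $E\otimes F=0$, the ideal being generated by~$E$. They form a distributive lattice, and $\Spc^\wedge$ is the spectral space having this lattice of quasi-compact opens. For sheaves it can be computed directly, without the hypotheses of Theorem~\ref{main}.

\begin{thrm}
In each setting of Definition~\ref{settings}, assume that $\pi_0R$ has exactly two idempotents. Then $\Spc^\wedge(\CS(X;R))$ is homeomorphic to $X$ with its Zariski topology.
\end{thrm}

\begin{proof}
A quasi-compact open $O$ with complement $Z$ gives the idempotent triangle $\one_O\to\one\to\one_Z$. This embeds the ordered set of quasi-compact opens into that of smashing ideals. We show that every idempotent triangle $E\to\one\to F$ arises in this way.

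At a point $x$, the modules $E_x$ and $F_x$ are dualizable with $E_x\otimes F_x=0$. So $E_x\otimes F_x^\vee=0$, and the triangle of stalks splits. By our assumption on~$R$, either $F_x=0$ or $R\to F_x$ is invertible. Let $Z$ be the constructible set where the second alternative holds.

The set $Z$ is the support of the section of $\pi_0F$ given by $\one\to F$, so it is closed. In the adic setting we apply this to~$F_1$. In the analytic setting we find that $Z(\CC)$ is closed, and so the constructible set $Z$ is Zariski closed.

Let $O$ be the complement of~$Z$. The sheaves $E\otimes\one_Z$ and $\one_O\otimes F$ have zero stalks, so they vanish. Hence $E\cong E\otimes\one_O\cong\one_O$.
\end{proof}

\end{document}
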